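\documentclass[journal]{IEEEtran}
\usepackage{cite,bm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\snr}{\mathit{snr}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CS}{C_{\mathrm{SISO}}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\n}{\bm{n}}
\newcommand{\e}{\bm{e}}
\newcommand{\A}{\bm{A}}

\begin{document}

\title{A Short Proof of the Capacity Optimality of AMP in Coded Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Liang, Ma and Li Ping showed that approximate message passing (AMP) with a curve-matched code attains the constrained capacity of a large random matrix system (LRMS). Their argument depends on the replica formula for that capacity. We give a short proof of their theorem, for every signal distribution of finite power, that uses neither this formula nor the MMSE optimality of AMP. The capacity is placed between two quantities with the same limit. It is at most the area under the matching curve, by a maximum-entropy bound on a single row of the matrix. It is at least the rate that AMP decodes, by a coding converse. No concentration of free energies or overlaps is needed. As a byproduct, and separately from the main proof, we derive the replica formula itself under a second-moment condition alone.
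\end{abstract}

\section{Introduction}

\subsection{Large Random Matrix Systems and AMP}
A large random matrix system (LRMS) is the channel
\begin{equation}\label{eq:model}
\y=\A\x+\n,
\end{equation}
in which the $M\times N$ matrix $\A$ has independent and identically distributed (IID) Gaussian entries and is known only to the receiver. Approximate message passing (AMP) \cite{DMM,BM} estimates $\x$ by alternating between a linear detector (LD) and a non-linear detector (NLD). When $\x$ is a codeword, the NLD is a decoder.

The main theorem of Liu, Liang, Ma and Li Ping \cite[Theorem~1]{LLMP} says that this receiver loses no rate. If the transfer curve of the decoder is matched to a certain target curve and AMP converges to zero error, then the code rate tends to the constrained capacity $C$.

By the relation between mutual information and minimum mean square error (MMSE), the rate of a matched code tends to the area $\cA$ under the target curve. The difficulty is the identity $C=\cA$. In \cite{LLMP} it is read off from the replica formula of \cite{RP,BMDK}. A second derivation there starts from the MMSE optimality of AMP, which is taken from the same works.

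\subsection{Contributions of this Paper}
The hard half of the replica formula is the lower bound $C\ge\cA$. Our main observation is that the hypotheses of the theorem already supply a witness for this bound, namely a code of rate close to $\cA$ that can be decoded. The proof therefore has the form
\begin{equation}\label{eq:idea}
\cA\ \le\ \text{decoded rate}\ \le\ C\ \le\ \cA .
\end{equation}
The contributions are as follows.
\begin{itemize}
\item We prove $C\le\cA$ in a few lines, with an explicit error term. The proof uses the Gaussian maximum-entropy bound, the inequality $\log w\le w-1$, and one derivative.
\item We prove the middle inequality of \eqref{eq:idea} for an arbitrary signal distribution. For phase-shift keying (PSK) it is immediate from symmetry. Together, these two steps give the theorem of \cite{LLMP}.
\item As a byproduct, we prove $C=\cA$ without assuming that a matched code exists. This argument is confined to Appendix~\ref{app:replica} and is not used for the main theorem.
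\end{itemize}

\subsection{Connection to Existing Works}
Reeves and Pfister \cite{RP} proved the replica formula under a fourth-moment bound and a single-crossing condition. They study the information gained from one extra row, as we do. Their proof requires an asymptotic equality for this gain and a fixed-point equation for the MMSE. Our main proof requires only an inequality for the gain.

Barbier, Macris, Dia and Krzakala \cite{BMDK} obtained the upper bound by Guerra--Toninelli interpolation, extending work of Korada and Macris \cite{KM}. They obtained the lower bound from a spatially coupled system on which AMP succeeds. Our use of a decodable system as a witness is in the same spirit, but here no such system has to be built or analyzed.

The simplest earlier proof of the formula that we know is the adaptive interpolation of Barbier and Macris \cite{BaMa}. It rests on concentration of the free energy and of the overlap. Neither appears in our proof of the main theorem.

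The upper bound is thus a known statement, and only its derivation here is different. We borrow the Poisson number of rows from interpolation on sparse graphs \cite{FL,Mon}, and the differential-inequality viewpoint from \cite{Mou}. Our converse uses the principle that good codes look locally IID \cite{SV}. It also uses continuity of information in the quadratic Wasserstein distance \cite{WV,PW}, of which we prove the version we need.

\subsection{Notations}
Logarithms are natural. We write $h(\cdot)$ for differential entropy and $\mmse(\x|W)=\E\|\x-\E[\x|W]\|^2$. The vector $\z\sim\CN(\bm 0,\bm I)$ is independent of everything else. The signal distribution $P_X$ is any law on $\mathbb{C}$ with $\E|X|^2=1$. Limits and $o(\cdot)$ refer to $N\to\infty$ with $\beta=N/M$ fixed.

\subsection{Paper Outline}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:main} states two bounds and deduces the theorem from them. The bounds are proved in Appendices~\ref{app:upper} and~\ref{app:converse}, and the byproduct in Appendix~\ref{app:replica}.

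\section{Preliminaries}\label{sec:pre}

\subsection{Area Property for Gaussian Channels}
Apart from textbook probability and information theory, we use only the following result.

\begin{lemma}[I-MMSE \cite{GSV}]\label{lem:immse}
Let $\E\|\x\|^2<\infty$ and let $W$ be any side information. Then
\begin{equation}\label{eq:immse}
I(\x;\sqrt{\rho}\,\x+\z\,|\,W)=\int_0^{\rho}\mmse(\x|W,\sqrt t\,\x+\z)\,dt .
\end{equation}
The integrand is non-increasing, and continuous for $t>0$. In particular, the left side is concave in $\rho$ and at most $\rho\,\mmse(\x|W)$.
\end{lemma}

For the single-input-single-output (SISO) channel with $X\sim P_X$, put
\begin{equation}
\omega(\rho)=\mmse(X|\sqrt\rho X+z),\qquad \CS(\rho)=\int_0^\rho\omega(t)\,dt .
\end{equation}
For $\x$ uniform on a codebook $\cC\subset\mathbb{C}^N$, put
\begin{equation}
\omega_\cC(\rho)=\tfrac1N\mmse(\x|\sqrt\rho\,\x+\z).
\end{equation}
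Letting $\rho\to\infty$ in \eqref{eq:immse} gives the code rate \cite{GSV,BN}:
\begin{equation}\label{eq:rate}
R_\cC=\tfrac1N\log|\cC|=\int_0^\infty\omega_\cC(\rho)\,d\rho .
\end{equation}

\subsection{LRMS Capacity}
In \eqref{eq:model}, $A_{ij}\sim\CN(0,1/M)$ and $\n\sim\CN(\bm 0,\sigma^2\bm I)$, and $\x$, $\A$, $\n$ are independent. Let $\snr=\sigma^{-2}$. For any input, write
\begin{equation}
\cI(\x)=\tfrac1N I(\x;\y|\A).
\end{equation}
Let $C_N$ be the value of $\cI(\x)$ when the entries of $\x$ are IID with law $P_X$. The constrained capacity is $C=\lim C_N$. The existence of this limit is part of what we prove.

\subsection{Overview of AMP}
Starting from $\bm s^0=\bm 0$, AMP computes
\begin{subequations}
\begin{align}
\text{LD:}\quad&\bm r^k=\bm s^k+\A^{\rm H}(\y-\A\bm s^k)+\bm r^k_{\rm Onsager},\\
\text{NLD:}\quad&\bm s^{k+1}=\eta_k(\bm r^k).
\end{align}
\end{subequations}
Here $\eta_k$ is the posterior mean of $\x$ under Gaussian noise. The form of the Onsager term \cite{DMM} will not matter, since we need only that $\bm s^k$ is a function of $(\y,\A)$.

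For un-coded $\x$, the per-symbol mean square error (MSE) $v^k$ of $\bm s^k$ obeys the state evolution $v^{k+1}=\omega(\phi(v^k))$ \cite{BM}, where
\begin{equation}
\phi(v)=\frac1{\beta v+\sigma^2},\qquad \phi^{-1}(\rho)=\frac1\beta\Big(\frac1\rho-\frac1\snr\Big).
\end{equation}

\begin{assumption}\label{as:fp}
The equation $\omega(\rho)=\phi^{-1}(\rho)$ has a single positive solution $\rho^*$.
\end{assumption}

The target curve and its area are
\begin{equation}
\omega^*(\rho)=\min\{\omega(\rho),\phi^{-1}(\rho)\},\qquad \cA=\int_0^{\snr}\omega^*(\rho)\,d\rho .
\end{equation}
For $0<\rho\le\snr$, define
\begin{subequations}
\begin{align}
G(\rho)&=\int_\rho^{\snr}\!\phi^{-1}(t)\,dt=\frac1\beta\Big[\log\frac{\snr}{\rho}+\frac{\rho}{\snr}-1\Big],\\
F(\rho)&=\CS(\rho)+G(\rho).
\end{align}
\end{subequations}
The continuous function $\omega-\phi^{-1}$ is negative near $0$ and positive beyond $\snr$. Under Assumption~\ref{as:fp} it therefore changes sign exactly at $\rho^*\le\snr$. Hence
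\begin{equation}\label{eq:area}
\omega^*=\omega\ \text{ on }[0,\rho^*],\qquad \cA=F(\rho^*)=\min F .
\end{equation}

\section{Capacity Optimality of AMP}\label{sec:main}

\subsection{Coded System Model}
The theorem of \cite{LLMP} is asymptotic, so we state it for a sequence of codes $\cC=\cC_N$, with $\x$ uniform on $\cC$. Its hypotheses are as follows.

\emph{Signaling:} The code uses the distribution $P_X$. In \cite{LLMP} this means $x_i\sim P_X$ for all $i$. We ask only that the law of $x_i$, averaged over $i$, tend to $P_X$ weakly and in second moment.

\begin{assumption}\label{as:se}
State evolution remains valid for coded $\x$, with $\omega_\cC$ in place of $\omega$.
\end{assumption}

\emph{Convergence to $v=0$:} Under Assumption~\ref{as:se}, this says that the MSE of AMP vanishes. It also says that the non-increasing curve $\omega_\cC$ is zero from $\phi(0)=\snr$ onward, which is how \cite{LLMP} ends the integral \eqref{eq:rate} at $\snr$. For a sequence of codes, these two statements read
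\begin{subequations}\label{eq:free}
\begin{align}
\tfrac1N\E\|\x-\bm s\|^2&\to0,\label{eq:freea}\\
\int_{\snr}^\infty\omega_\cC(\rho)\,d\rho&\to0 .\label{eq:freeb}
\end{align}
\end{subequations}
Here $\bm s$ is the final output of AMP, after a number of iterations that may depend on $N$. Assumption~\ref{as:se} enters the proof only through \eqref{eq:free}.

\emph{Matching:}
\begin{equation}\label{eq:match}
\omega_\cC(\rho)\to\omega^*(\rho)\quad\text{for }0\le\rho\le\snr .
\end{equation}

\subsection{Two Bounds on the Capacity and the Main Theorem}

\begin{lemma}[Upper Bound]\label{lem:upper}
For every $N$ and $0<\rho\le\snr$,
\begin{equation}
C_N\le F(\rho)+\frac{\log(1+\beta\,\snr)}{\sqrt{\beta N}} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\begin{lemma}[Converse]\label{lem:converse}
Suppose that the codes use $P_X$, and that $\frac1N I(\x;\sqrt\rho\,\x+\z)\to\CS(\rho)$ for some $\rho>0$. Then $\cI(\x)\le C_N+o(1)$.
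\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:converse}, or Section~\ref{sec:psk} for PSK.
\end{IEEEproof}

\begin{theorem}[Capacity Optimality {\cite[Theorem~1]{LLMP}}]\label{thm:main}
Let the codes use $P_X$, let Assumptions~\ref{as:fp} and~\ref{as:se} hold, and let AMP converge to $v=0$. Under the matching condition \eqref{eq:match}, the limit $C$ exists, equals $\cA$, and
\begin{equation}
R_\cC\to C .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The curves $\omega_\cC$ are uniformly bounded. So \eqref{eq:match} and \eqref{eq:area} give
\begin{equation}\label{eq:ints}
\int_0^{\snr}\!\omega_\cC\,d\rho\to\cA,\qquad\int_0^{\rho^*}\!\omega_\cC\,d\rho\to\CS(\rho^*).
\end{equation}
By Lemma~\ref{lem:immse}, the second limit is the hypothesis of Lemma~\ref{lem:converse} at $\rho=\rho^*$.

Let $\bm u=\sqrt{\snr}\,\x+\z$. The chain rule and Lemma~\ref{lem:immse} give
\begin{align}
N\!\int_0^{\snr}\!\omega_\cC\,d\rho=I(\x;\bm u)&\le I(\x;\y,\A)+I(\x;\bm u|\y,\A)\nonumber\\
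&\le N\cI(\x)+\snr\,\E\|\x-\bm s\|^2 .
\end{align}
Now apply, in order, \eqref{eq:ints} with \eqref{eq:freea}, Lemma~\ref{lem:converse}, and Lemma~\ref{lem:upper} at $\rho^*$:
\begin{equation}\label{eq:chain}
\cA-o(1)\ \le\ \cI(\x)\ \le\ C_N+o(1)\ \le\ \cA+o(1).
\end{equation}
Thus $C_N\to\cA$. Finally, $R_\cC\to\cA$ by \eqref{eq:rate}, \eqref{eq:freeb} and \eqref{eq:ints}.
\end{IEEEproof}

We add three remarks on the hypotheses.
\begin{itemize}
\item On a finite constellation, \eqref{eq:freeb} follows from matching. Indeed, $\omega_\cC(\rho)\le\omega_\cC(\snr)\to0$ for $\rho\ge\snr$. Nearest-symbol decisions give $\omega_\cC(\rho)\le c\,e^{-\rho/c}$, with $c$ depending only on the constellation. Dominated convergence applies.
\item On any alphabet, \eqref{eq:freeb} can be replaced by a vanishing block error probability $P_e$. Fano's inequality gives $(1-P_e)R_\cC-\frac{\log2}{N}\le\cI(\x)\le R_\cC$, and $\cI(\x)\to C$ by \eqref{eq:chain}.
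\item As in \cite{LLMP}, Assumption~\ref{as:se} and the existence of matched codes are hypotheses of the theorem. We do not prove them.
\end{itemize}

\subsection{PSK Signaling}\label{sec:psk}
Let $\bm Q$ be a random unitary matrix independent of $(\x,\A,\n)$. Given $\bm Q$, the matrix $\A\bm Q$ has the same law as $\A$. Conditioning on $\bm Q$ reduces the output entropy, so
\begin{equation}\label{eq:sym}
\cI(\bm Q\x)\ge\cI(\x).
\end{equation}
For codes on a $q$-ary PSK constellation with uniform $P_X$, take $\bm Q$ diagonal with IID uniform $q$th roots of unity. Then $\bm Q\x$ is IID with law $P_X$, and \eqref{eq:sym} reads $\cI(\x)\le C_N$. This is the standard symmetry argument; see \cite{KM} for binary inputs. For QPSK, the case simulated in \cite{LLMP}, the whole proof therefore consists of \eqref{eq:sym}, Appendix~\ref{app:upper} and the proof of Theorem~\ref{thm:main}.

\subsection{Area Property without a Matched Code}
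Theorem~\ref{thm:main} yields $C=\cA$ whenever its hypotheses can be met. The identity is also stated on its own in \cite[Proposition~1]{LLMP}. It can be recovered in that form by showing that the single-row bound behind Lemma~\ref{lem:upper} is tight.

\begin{proposition}[Capacity]\label{prop:replica}
For every $P_X$ with $\E|X|^2=1$, we have $C_N\to\min F$. In particular, $C=\cA$ under Assumption~\ref{as:fp}.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:replica}.
\end{IEEEproof}

\section{Conclusion}
The capacity optimality of AMP follows from a maximum-entropy bound and a coding converse. The decodable code in the hypothesis takes the place of the hard half of the replica formula. That half is needed only to evaluate the capacity when no such code is given.

\appendices

\section{Proof of Lemma~\ref{lem:upper}}\label{app:upper}
Let $\x$ be IID with law $P_X$. Extend \eqref{eq:model} to an infinite sequence of observations $y_k=\bm a_k\x+n_k$, with IID rows $\bm a_k\sim\CN(\bm 0,\bm I/M)$. Put $\cD_m=(\bm a_k,y_k)_{k\le m}$ and $\bm u_t=\sqrt t\,\x+\z$, and define
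\begin{equation}
J_m(t)=I(\x;\cD_m,\bm u_t),\quad v_m(t)=\tfrac1N\mmse(\x|\cD_m,\bm u_t).
\end{equation}
Then $J_M(0)=NC_N$, $J_0(t)=N\CS(t)$ and $v_m\le1$. By Lemma~\ref{lem:immse}, $J_m'=Nv_m$.

\emph{One row:} The gain $J_{m+1}(t)-J_m(t)$ equals
\[
h(y_{m+1}|\cD_m,\bm u_t,\bm a_{m+1})-h(n_{m+1}).
\]
Subtract $\bm a_{m+1}\E[\x|\cD_m,\bm u_t]$ from $y_{m+1}$ and drop the conditioning. The new row is independent of the estimation error, so the residual has power $\sigma^2+\beta v_m(t)$. The Gaussian maximum-entropy bound gives
\begin{equation}\label{eq:row}
0\le J_{m+1}(t)-J_m(t)\le\log\big(1+\beta\,\snr\,v_m(t)\big).
\end{equation}
Taking $w=\rho/\phi(v)$ in $\log w\le w-1$ gives
\begin{equation}\label{eq:tangent}
\log(1+\beta\,\snr\,v)\le\beta\,[\rho v+G(\rho)],
\end{equation}
with equality when $\rho=\phi(v)$.

\emph{All rows:} For $0\le\tau\le1$, let $K$ be Poisson with mean $\tau M$, and put
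\[
f(\tau)=\E\,J_K\big((1-\tau)\rho\big).
\]
Since $J_m(t)\le Nt+m\log(1+\beta\,\snr)$, we may differentiate term by term. With all functions evaluated at $(1-\tau)\rho$, \eqref{eq:row} and \eqref{eq:tangent} give
\begin{equation}
f'(\tau)=\E\big[M(J_{K+1}-J_K)-N\rho\,v_K\big]\le NG(\rho).
\end{equation}
Since $f(0)=N\CS(\rho)$, we obtain $f(1)\le NF(\rho)$. At $\tau=1$ we have $\E|K-M|\le\sqrt M$, so \eqref{eq:row} gives
\[
NC_N\le f(1)+\sqrt M\log(1+\beta\,\snr).
\]
Dividing by $N$ completes the proof.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:converse}}\label{app:converse}
We show that a randomly permuted codeword is close to an IID vector, and that close inputs carry nearly the same information.

\subsection{Close Inputs}
\begin{lemma}\label{lem:close}
Let $\bm H$ be a random matrix, independent of the inputs, with $\E[\bm H^{\rm H}\bm H]=\bm I$. Put $T(\x)=I(\x;\sqrt\rho\,\bm H\x+\z|\bm H)$. For any jointly distributed $\x,\x'$ of finite power,
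\begin{equation}
\sqrt{T(\x)}\le\sqrt{T(\x')}+\sqrt{\rho\,\E\|\x-\x'\|^2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\bm d=\x-\x'$ and $0<\epsilon<1$. With independent standard noises $\z',\z''$, write the output as the sum of
\[
\y'=\sqrt\rho\,\bm H\x'+\sqrt{1-\epsilon}\,\z',\qquad\y''=\sqrt\rho\,\bm H\bm d+\sqrt\epsilon\,\z''.
\]
Data processing and independence of the noises give
\begin{align*}
T(\x)&\le I(\x';\y'|\bm H)+I(\bm d;\y''|\bm H)\\
&\le\frac{T(\x')}{1-\epsilon}+\frac{\rho\,\E\|\bm d\|^2}{\epsilon}.
\end{align*}
The second line uses the concavity and the linear bound in Lemma~\ref{lem:immse}. Finally, $\inf_\epsilon\big[\frac a{1-\epsilon}+\frac b\epsilon\big]=(\sqrt a+\sqrt b)^2$.
\end{IEEEproof}

\subsection{The Symbol Frequencies of a Matched Code}
Permute the entries of $\x$ uniformly at random. By \eqref{eq:sym}, this does not decrease $\cI(\x)$. For the same reason it does not decrease $I(\x;\bm u)$, where $\bm u=\sqrt\rho\,\x+\z$. So we may assume that $\x$ is exchangeable and that
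\begin{equation}\label{eq:good}
I(\x;\bm u)\ge N\CS(\rho)-o(N).
\end{equation}
The law of $x_1$ now tends to $P_X$ weakly and in second moment. Hence $|x_1|^2$ is uniformly integrable, and $x_1$ can be coupled to $X$ with $\E|x_1-X|^2\to0$. Lemma~\ref{lem:close} with $\bm H=1$ gives $I(x_1;u_1)\to\CS(\rho)$.

Bounding $h(\bm u)$ by the entropies of disjoint pairs gives
\begin{equation}
I(\x;\bm u)\le N\,I(x_1;u_1)-\lfloor N/2\rfloor\,I(u_1;u_2).
\end{equation}
With \eqref{eq:good}, this forces $I(u_1;u_2)\to0$. By Pinsker's inequality, $u_1$ and $u_2$ are asymptotically independent. Their joint characteristic function is that of $\sqrt\rho\,(x_1,x_2)$ times a Gaussian factor with no zeros. Hence $(x_1,x_2)$ tends weakly to $P_X\otimes P_X$.

Let $B$ be a set whose boundary is $P_X$-null. The fraction of entries of $\x$ in $B$ then has mean tending to $P_X(B)$ and variance tending to zero.

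\subsection{Coupling with an IID Vector}
Fix $\eta>0$. Choose a disc outside which $X$ and every $x_1$ have second moment at most $\eta$. Cut it into finitely many cells of diameter at most $\sqrt\eta$. The disc and the cells can be chosen with $P_X$-null boundaries.

Draw an independent IID vector $\x'$ with law $P_X$. Pair the entries of $\x$ with those of $\x'$, within cells as far as possible and arbitrarily otherwise. The cell frequencies of the two vectors have the same limits, so on average only $o(N)$ entries in the disc lack a partner in their own cell.

A pair $(a,b)$ within a cell has $|a-b|^2\le\eta$. For all other pairs, use $|a-b|^2\le2|a|^2+2|b|^2$. The expected total is at most $(5\eta+o(1))N$.

Finally, list the pairs in a fresh uniformly random order. This gives a coupling of the laws of $\x$ and $\x'$ with the same total. Lemma~\ref{lem:close} with $\bm H=\A$ yields
\[
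\sqrt{\cI(\x)}\le\sqrt{C_N}+\sqrt{5\eta\,\snr}+o(1).
\]
Since $C_N\le\snr$ and $\eta$ is arbitrary, Lemma~\ref{lem:converse} follows.\hfill$\blacksquare$

\section{A Direct Proof of the Capacity of an LRMS}\label{app:replica}
This appendix proves Proposition~\ref{prop:replica}. It is not used for Theorem~\ref{thm:main}. The plan is a discrete form of adaptive interpolation \cite{BaMa}, built on the single-row identity of \cite{RP}. We prove that identity using the pointwise I-MMSE relation of \cite{VW} and the second-moment argument for random projections of \cite{DF}.

By Lemma~\ref{lem:upper}, it suffices to show $\liminf C_N\ge\min F$. Replace $X$ by its conditional mean on a fine finite partition. By Lemma~\ref{lem:close}, this changes $C_N$ and $F$ arbitrarily little, uniformly in $N$ and $\rho$. So let $X$ lie in a finite set $\cS$, with $|X|\le L$ and $\E|X|^2\le1$.

We keep the notation of Appendix~\ref{app:upper} and denote the gap in \eqref{eq:row} by
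\[
g_m(t)=\log\big(1+\beta\,\snr\,v_m(t)\big)-J_{m+1}(t)+J_m(t)\ge0 .
\]

\subsection{Tightness of the Single-Row Bound}
\begin{lemma}\label{lem:tight}
For every $b>0$, $\max_{m<M}\int_0^b g_m(t)\,dt\to0$.
\end{lemma}
\begin{IEEEproof}
Take any sequence $m=m_N<M$. By Helly's theorem, every subsequence has a further subsequence along which $v_m$ tends pointwise to a non-increasing function $v$. The $g_m$ are uniformly bounded. So it suffices to show $g_m(t)\to0$ at each continuity point $t>0$ of $v$.

Replace $\bm u_s$ by the equivalent observation $\bm w_s=s\x+\bm B_s$, where $\bm B$ is a standard complex Brownian motion. Given $\bm w_s$, its past carries no further information on $\x$. In this proof, $\A$ and $\n$ refer to the first $m$ rows. Put
\[
\e_s=\x-\E[\x|\cD_m,\bm w_s],\qquad S_s=-\log P(\x|\cD_m,\bm w_s).
\]
With $\bm d=\x-\x'$, Bayes' rule gives
\begin{multline}\label{eq:S}
S_s=\log\sum_{\x'}\frac{P(\x')}{P(\x)}\exp\Big\{-\snr\,\|\A\bm d\|^2-s\|\bm d\|^2\\
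-2\,\mathrm{Re}\big(\snr\,\n^{\rm H}\A\bm d+\bm B_s^{\rm H}\bm d\big)\Big\}.
\end{multline}

\emph{1) The variance of $S_s$ is $O(N)$.} We use two standard inequalities \cite[Ch.~3]{BLM}. By the Efron--Stein inequality, the variance of a function of independent blocks is at most the sum of its expected variances in each block. By the Gaussian Poincar\'e inequality, $\mathrm{Var}\,\psi(\n)\le\frac{\sigma^2}2\E\|\nabla\psi\|^2$.

The blocks are $\n$ and, for each $i$, the triple formed by $x_i$, column $i$ of $\A$ and entry $i$ of $\bm B_s$. Restricting the sum in \eqref{eq:S} to $x_i'=x_i$ gives $S_s+\log P(x_i|\cD_m,\bm w_s)$, which does not depend on triple $i$. That triple therefore contributes at most
\[
\E\log^2P(x_i|\cD_m,\bm w_s)\le|\cS|,
\]
since $p\log^2p\le1$ on $(0,1]$. The gradient of $S_s$ in $\n$ is $-2\,\snr\,\A\e_s$, and $\E\|\A\e_s\|^2\le\E\|\A\x\|^2\le N$. Thus $\mathrm{Var}\,S_s\le(|\cS|+2\,\snr)N$.

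\emph{2) The error norm concentrates.} It\^o's formula applied to \eqref{eq:S} gives
\[
dS_s=-\|\e_s\|^2ds-2\,\mathrm{Re}(\e_s^{\rm H}d\bm B_s).
\]
Fix $\delta>0$. The stochastic integral over $[t,t+\delta]$ has variance at most $2\delta N$. Hence $\frac1{\delta N}\int_t^{t+\delta}\|\e_s\|^2ds$ has vanishing variance.

Let $\kappa=v_m(t)-v_m(t+\delta)$. For $s\in[t,t+\delta]$, orthogonality gives $\E\|\e_s-\e_t\|^2\le N\kappa$. By the Cauchy--Schwarz inequality, $\E\big|\|\e_s\|^2-\|\e_t\|^2\big|\le2N\sqrt\kappa$. Therefore
\begin{equation}\label{eq:norm}
\E\big|\tfrac1N\|\e_t\|^2-v_m(t)\big|\le2\sqrt\kappa+\kappa+o(1).
\end{equation}

\emph{3) Independent errors are nearly orthogonal.} Write $\e=\e_t$. Given $(\cD_m,\bm w_t)$, let $\e'$ be an independent copy of $\e$, and let $\bm\Sigma$ be the covariance of $\e$. Then $\mathrm{tr}\,\bm\Sigma\le L^2N$. Linear estimation from $\bm w_{t+\delta}-\bm w_t$ reduces the squared error by
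\[
\mathrm{tr}\big[\bm\Sigma^2(\delta^{-1}\bm I+\bm\Sigma)^{-1}\big]\ge\frac{\mathrm{tr}\,\bm\Sigma^2}{\delta^{-1}+L^2N}.
\]
The expected reduction cannot exceed $N\kappa$, so
\begin{equation}\label{eq:orth}
\E|\e^{\rm H}\e'|^2=\E\,\mathrm{tr}\,\bm\Sigma^2\le N\kappa\,(\delta^{-1}+L^2N).
\end{equation}
Let $N\to\infty$ and then $\delta\to0$ in \eqref{eq:norm} and \eqref{eq:orth}. Since $v$ is continuous at $t$, we get $\|\e\|^2/N\to v(t)$ and $\|\e-\e'\|^2/N\to2v(t)$ in probability.

\emph{4) The new row sees a Gaussian input.} Let $\mu$ be the conditional law of $\bm a_{m+1}\e$ given $(\cD_m,\bm w_t,\bm a_{m+1})$, and let $\chi$ be its characteristic function. Averaging over $\bm a_{m+1}$ first gives
\begin{align*}
\E\chi(\theta)&=\E\,e^{-|\theta|^2\|\e\|^2/(4M)}\to e^{-|\theta|^2\beta v(t)/4},\\
\E|\chi(\theta)|^2&=\E\,e^{-|\theta|^2\|\e-\e'\|^2/(4M)}\to e^{-|\theta|^2\beta v(t)/2}.
\end{align*}
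So $\chi(\theta)$ converges in $L^2$ for every $\theta$, and $\mu$ tends weakly to $\CN(0,\beta v(t))$ in probability.

The gain $J_{m+1}(t)-J_m(t)$ is the expected mutual information of a scalar channel with input law $\mu$ and noise $\CN(0,\sigma^2)$. Mutual information is weakly lower semicontinuous. By Fatou's lemma, the lower limit of the gain is at least $\log(1+\beta\,\snr\,v(t))$. Hence $g_m(t)\to0$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:replica}}
Fix $\epsilon>0$. For $s\in[0,\epsilon]$, set $t_M=s$, and for $m=M-1,\dots,0$ define
\[
\rho_m=\phi\big(v_m(t_{m+1})\big),\qquad t_m=t_{m+1}+\rho_m/M .
\]
With this choice, \eqref{eq:tangent} is an equality. Concavity of $J_m$ gives $\beta\rho_mv_m(t_{m+1})\ge J_m(t_m)-J_m(t_{m+1})$. Therefore
\[
J_{m+1}(t_{m+1})\ge J_m(t_m)+\beta G(\rho_m)-g_m(t_{m+1}).
\]
Let $\bar\rho\in(0,\snr]$ be the average of the $\rho_m$, so that $t_0=s+\bar\rho$. Sum over $m$, and use the convexity of $G$ and the bound $J_M(s)\le NC_N+N\epsilon$. This gives
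\begin{equation}\label{eq:sum}
C_N+\epsilon\ge F(\bar\rho)-\frac1N\sum_{m<M}g_m(t_{m+1}).
\end{equation}
Both $v_m$ and $\phi$ are non-increasing. So each $t_m$ increases in $s$ with slope at least one, and it stays in $[0,\epsilon+\snr]$. Averaging \eqref{eq:sum} over $s\in[0,\epsilon]$ thus yields
\[
C_N\ge\min F-\epsilon-\frac1{\beta\epsilon}\max_{m<M}\int_0^{\epsilon+\snr}g_m(t)\,dt .
\]
Let $N\to\infty$ using Lemma~\ref{lem:tight}, and then let $\epsilon\to0$. The last assertion of the proposition follows from \eqref{eq:area}.\hfill$\blacksquare$

\end{document}
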